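# One Demuth random set computes every strongly jump-traceable set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenberg and Turetsky proved that each strongly jump-traceable c.e. set is computable from a $\Delta^0_3$ Demuth random set, and asked whether the random set can be $\Delta^0_2$. We show that it can be $\omega^2$-computably approximable, which is optimal. We also show that a single Demuth random set computes all strongly jump-traceable sets; such a set can be $\Delta^0_4$ but not $\Delta^0_3$. Finally, we characterise the bases for Demuth randomness and show that they are not closed under join, answering a second question of Greenberg and Turetsky.

## 1. Introduction

We abbreviate "strongly jump-traceable" to SJT. A set $A$ is a *base for Demuth randomness*, or just a *base*, if it is computable from a set that is Demuth random relative to $A$.

### Previous results

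Kučera and Nies [KN] showed that every c.e. set computable from a Demuth random set is SJT. Greenberg and Turetsky [GT] proved the converse. Their random set is $\Delta^0_3$ and depends on the given c.e. set. They left open whether it can be $\Delta^0_2$, and noted that no single $\Delta^0_2$ Demuth random set computes all c.e. SJT sets.

Diamondstone, Greenberg and Turetsky [DGT] showed that every SJT set is computable from a c.e. SJT set. Hence every SJT set is computable from some $\Delta^0_3$ Demuth random set. To my knowledge this is the best previous covering theorem for Demuth randomness. Many Martin-Löf random sets are known to compute all SJT sets, for instance all those that are not weakly Demuth random [GNT], but these are not Demuth random.

Nies [N2] showed that noncomputable c.e. bases exist and that every base is SJT. Greenberg and Turetsky [GT] showed that some c.e. SJT set is not a base, and raised the question whether the bases form a Turing ideal.

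### New results

An *order function* is a computable, nondecreasing, unbounded function $h:\omega\to\omega\setminus\{0\}$. Write $A\le_{\rm slow}X$ if, for every order function $h$, some algorithm computes $A{\restriction}x$ from $x$ and $X{\restriction}h(x)$. This implies $A\le_{\rm wtt}X$.

**Theorem A.** For every SJT set $A$ there is an $\omega^2$-c.a. Demuth random set $X$ with $A\le_{\rm slow}X$. In particular $X$ is $\Delta^0_2$ and low. No Demuth random set is $\alpha$-c.a. for any $\alpha<\omega^2$.

**Theorem B.** There is a Demuth random set $X\le_T\emptyset'''$ such that $A\le_{\rm slow}X$ for every SJT set $A$. Thus the c.e. sets computable from $X$ are exactly the c.e. SJT sets. No Demuth random set $X\le_T\emptyset''$ computes all c.e. SJT sets.

Let $M$ be the universal lower semicomputable semimeasure on the binary tree.

**Theorem C.** For any set $A$, the following are equivalent.

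1. $A$ is a base for Demuth randomness.
2. For every function $f$ that is $\omega$-c.a. relative to $A$, we have $M(A{\restriction}f(n))>2^{-n}$ for almost all $n$.
3. $A\le_{\rm slow}X$ for some $\omega^2$-c.a. set $X$ that is Demuth random relative to $A$.

**Theorem D.** For every noncomputable $\omega$-c.a. set $B$ there is a c.e. base $A$ that is not computable from any set Demuth random relative to $B$. Consequently, for every noncomputable base $B$ there is a c.e. base $A$ such that $A\oplus B$ is not a base. In particular, the c.e. bases are not closed under join.

The lower bounds in Theorems A and B are short standard arguments. The main new idea is in Section 5. An SJT set supplies a deadline for each test component, and these deadlines are approximable from below. A component that changes after its deadline is dropped altogether. After the deadline each component therefore has only two possible states. This leaves so few candidates for an initial segment of the random set that the SJT set can be coded into all of them.

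## 2. Preliminaries

"Almost all" means all but finitely many. A function $F$ *dominates* $f$ if $F(n)\ge f(n)$ for almost all $n$. Lebesgue measure is $\lambda$, the prefix relation is $\preceq$, and clopen sets are identified with canonical codes.

A set $A$ is *SJT* if for every order function $h$ and every partial $A$-computable $\psi$, there are uniformly c.e. sets $D_x$ with $|D_x|\le h(x)$ and $\psi(x)\in D_x$ for all $x\in\operatorname{dom}\psi$.

A function is *$Z$-$\omega$-c.a.* if it has a $Z$-computable approximation whose number of changes at $n$ is bounded by a $Z$-computable function of $n$. We omit $Z$ when $Z=\emptyset$. The settling time of such an approximation is again $Z$-$\omega$-c.a. So is the maximum of such a function over a computably given finite set of arguments.

Identify $\omega^2$ with $\omega\times\omega$, ordered lexicographically. A *counter* for a computable approximation $f_s(n)$ is a computable function $o_s(n)\in\omega^2$ that is nonincreasing in $s$ and strictly decreases whenever $f_s(n)$ changes. For $\alpha\le\omega^2$, a function is *$\alpha$-c.a.* if it has a computable approximation with a counter whose values are below $\alpha$.

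A *$Z$-Demuth test* is a sequence of $\Sigma^0_1(Z)$ classes $V_n$ with $\lambda V_n\le2^{-n}$ whose indices are given by a $Z$-$\omega$-c.a. function. It is *clopen* if the $V_n$ are clopen and their canonical codes are given by such a function. A set *passes* the test if it lies in only finitely many $V_n$. It is *$Z$-Demuth random* if it passes all $Z$-Demuth tests.

A *cost function* is a computable function $c:\omega^2\to\mathbb Q_{\ge0}$ that is nonincreasing in its first argument and nondecreasing in its second. It is *benign* if from $n$ one can compute a bound on the length of any sequence $x_0<x_1<\cdots$ with $c(x_i,x_{i+1})\ge2^{-n}$ for all $i$. A set $A$ *obeys* $c$ if it has a computable approximation with $\sum_s c(x_s,s)<\infty$. Here $x_s$ is the least position at which $A_{s-1}$ and $A_s$ differ, and stages without a change contribute nothing.

We use four published results.

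* **(F1)** Every SJT set $A$ is superlow, meaning that $A'$ is $\omega$-c.a., and obeys every benign cost function [DGT]. For c.e. sets, obedience is due to [GN].
* **(F2)** Every c.e. set computable from a Demuth random set is SJT [KN].
* **(F3)** Every Demuth random set $X$ satisfies $X'\equiv_T X\oplus\emptyset'$ [N1, §3.6].
* **(F4)** The index set of the c.e. SJT sets is $\Pi^0_4$-complete [Ng].

The first lemma relativises a lemma of [GT].

**Lemma 1.** A set that passes every clopen $Z$-Demuth test is $Z$-Demuth random.

*Proof.* Let $(V_n)$ be a $Z$-Demuth test. Let $V_n[t]$ be the clopen part of $V_n$ enumerated by stage $t$, using its final index. Put $Q_{n,k}=V_n[r]$, where $r\ge k$ is least such that $\lfloor2^k\lambda V_n[t]\rfloor$ is constant for $t\ge r$.

The sets $Q_{n,k}$ increase to $V_n$, and $\lambda(V_n\setminus Q_{n,k})\le2^{-k}$. Their codes form a $Z$-$\omega$-c.a. function, since the integer part changes at most $2^k$ times for each version of the index. Let
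$$D_k=Q_{k,k}\cup\bigcup_{n<k}(Q_{n,k}\setminus Q_{n,k-1}).$$
Then $\lambda D_k\le(2k+1)2^{-k}$ and $V_n\subseteq\bigcup_{k\ge n}D_k$. So $(D_{2n+10}\cup D_{2n+11})_n$ is a clopen $Z$-Demuth test, and every set that fails $(V_n)$ fails it. ∎

Part (a) of the next lemma is due to Cole and Simpson [CS].

**Lemma 2.** Let $Z$ be SJT.

(a) If $f$ has a $Z$-computable approximation with a computable bound on its number of changes, then $f$ is $\omega$-c.a.

(b) There are uniformly computable clopen sets $V^e_{n,s}$ of measure at most $2^{-n}$, with limits $V^e_n$, and a set of *proper* indices $e$, such that:

1. the approximations $V^e_{n,s}$ have counters $o_s(e,n)$, uniformly in $e$ and $n$;
2. for proper $e$ there is a $Z$-$\omega$-c.a. function $u_e$ with $V^e_{n,s}=V^e_n$ for all $s\ge u_e(n)$;
3. every clopen $Z$-Demuth test is $(V^e_n)_n$ for some proper $e$;
4. if $Z=\emptyset$, the set of proper indices is $\Pi^0_2$.

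*Proof.* The partial function $(e,n,i)\mapsto\Phi_e^Z(n,i)$ has a c.e. trace with a computable bound. The statement that it converges to the $k$th element enumerated into its trace is $\Sigma^0_1(Z)$. Since $Z$ is superlow, we obtain computable guesses $\varphi_s(e,n,i)\in\omega\cup\{\uparrow\}$ that converge to the correct outcome, with a computable bound on the number of changes.

Let $f^e_s(n)=\varphi_s(e,n,i)$ for the largest $i$ such that $1\le i\le\varphi_s(e,n,0)$ and $\varphi_s(e,n,i)\ne\,\uparrow$. If $\varphi_s(e,n,0)=\,\uparrow$, or there is no such $i$, let $f^e_s(n)=0$.

A counter for $f^e_s(n)$ is the pair $(a,b)$, where $a$ is the number of changes still allowed for the guess at $(e,n,0)$, and $b$ is the total number still allowed for the guesses at $(e,n,i)$ with $1\le i\le\varphi_s(e,n,0)$.

Call $e$ proper if $\Phi^Z_e(n,0)$ converges for all $n$. For such $e$, let $u_e(n)$ be the last stage at which a guess at some $(e,n,i)$ with $0\le i\le\Phi^Z_e(n,0)$ changes, or $0$ if there is none. This function is $Z$-$\omega$-c.a.

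Suppose that $f$ has a $Z$-computable approximation with a change bound $q\le_T Z$. Choose $e$ such that $\Phi_e^Z(n,0)=q(n)+1$, and such that for $i\ge1$, $\Phi_e^Z(n,i)$ is the value of the approximation after exactly $i-1$ changes, if that many occur. Then $e$ is proper and $\lim_s f^e_s=f$.

If $q$ is computable, we can use $q(n)+1$ in place of the guess at $(e,n,0)$. This proves (a). For (b), let $V^e_{n,s}$ be the clopen set coded by $f^e_s(n)$ if its measure is at most $2^{-n}$, and $\emptyset$ otherwise. ∎

## 3. Predictability

A *semimeasure* is a nonnegative function $\nu$ on strings with $\nu(\langle\rangle)\le1$ and $\nu(\alpha)\ge\nu(\alpha0)+\nu(\alpha1)$. Every lower semicomputable semimeasure is bounded by a constant multiple of $M$. Fix a nondecreasing computable rational approximation $M_s$ to $M$, and put
$$T_n=\{\alpha:M(\alpha)>2^{-n}\}.$$
The sets $T_n$ are uniformly c.e. and closed under prefixes. Every antichain in $T_n$ has fewer than $2^n$ elements.

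**Definition.** $A$ is *$Z$-predictable* if for every $Z$-$\omega$-c.a. function $f$, we have $A{\restriction}f(n)\in T_n$ for almost all $n$.

The idea of measuring a set by the probability of computing its initial segments also underlies the "smart" $K$-trivial sets and cost functions of [BGKNT] and [GMNT].

**Lemma 3.** Suppose that for every $Z$-$\omega$-c.a. function $f$ there are a positive integer $c$ and uniformly c.e. sets of strings $P_m$ such that, for all $m$:

* every antichain in $P_m$ has at most $c2^m$ elements;
* $P_m$ contains an extension of $A{\restriction}f(m)$.

Then $A$ is $Z$-predictable.

*Proof.* Given $f$, apply the hypothesis to $\hat f(m)=\max_{n<3m+3}f(n)$. Let $w_m(\alpha)$ be the largest size of an antichain of extensions of $\alpha$ in $P_m$. Then $\nu=(2c)^{-1}\sum_m4^{-m}w_m$ is a lower semicomputable semimeasure. Taking $m=\lfloor n/3\rfloor$, we get $M(A{\restriction}f(n))\ge\varepsilon4^{-n/3}$ for a constant $\varepsilon>0$. This exceeds $2^{-n}$ for large $n$. ∎

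**Lemma 4.** Every SJT set $A$ is $\emptyset$-predictable.

*Proof.* Let $f_s$ be a computable approximation to $f$ with a computable change bound. Replace $f_s(n)$ by $0$ whenever $\max(n,f_s(n))\ge s$. There is still a computable change bound, and now $f_s(n)\le s$, with $f_s(n)=0$ for $s\le n$. The function
$$c(x,s)=\max\bigl(\{0\}\cup\{2^{-n}:f_t(n)\ne f_{t-1}(n)\text{ for some }t\in(x,s]\}\bigr)$$
is a benign cost function. By (F1), take an approximation $(A_s)$ of $A$ whose total cost is at most some integer $K$. Let $P_n=\{A_s{\restriction}f_s(n):s\in\omega\}$. This set contains $A{\restriction}f(n)$.

Suppose that $t>s$ is least such that $A_s{\restriction}f_s(n)$ is not a prefix of $A_t$, and let $x=x_t$. Then $f_x(n)\le x<f_s(n)\le s$. So the approximation to $f(n)$ changed in $(x,s]$, and $c(x,t)\ge2^{-n}$. There are thus at most $K2^n$ such stages $t$, and $P_n$ is a union of at most $K2^n+1$ chains. Apply Lemma 3. ∎

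The next two lemmas recast arguments of [KN] and [N2].

**Lemma 5.** If $A$ is c.e. in $Z$ and computable from a $Z$-Demuth random set $X$, then $A$ is $Z$-predictable.

*Proof.* Let $\Phi^X=A$, let $(A_s)$ be a $Z$-computable enumeration of $A$, and let $f$ be $Z$-$\omega$-c.a. Define the increasing clopen sets
$$E_s=\{Y:\Phi^Y_s(i){\downarrow}=0\text{ for some }i\in A_s\},$$
and let $E$ be their union. Then $X\notin E$. Let $r(n)$ be the least stage from which $\lfloor2^n\lambda E_s\rfloor$ is constant. The function $r$ is $Z$-$\omega$-c.a., and $\lambda(E\setminus E_{r(n)})\le2^{-n}$. Put
$$U_n=\{Y\notin E_{r(n)}:A_s{\restriction}f(n)\preceq\Phi^Y\text{ for some }s\}.$$
These $\Sigma^0_1(Z)$ classes have a $Z$-$\omega$-c.a. index function, and all of them contain $X$.

If $Y\in U_n$, then either $A{\restriction}f(n)\preceq\Phi^Y$ or $Y\in E\setminus E_{r(n)}$. The map $\alpha\mapsto\lambda\{Y:\alpha\preceq\Phi^Y\}$ is a lower semicomputable semimeasure. Hence, for some constant $d$,
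$$\lambda U_n\le(2^d-1)M(A{\restriction}f(n))+2^{-n}.$$
Let $V_n$ be $U_{n+d}$, enumerated only as long as its measure stays at most $2^{-n}$. This is a $Z$-Demuth test. If $A{\restriction}f(n+d)\notin T_{n+d}$, then $V_n=U_{n+d}$ and so $X\in V_n$. This can happen for only finitely many $n$. ∎

**Lemma 6.** If $A$ is $A$-predictable, then $A$ is SJT.

*Proof.* Fix an order function $h$ and a functional $\Phi$. Let $f(n)$ be the largest use of a convergent computation $\Phi^A(x)$ with $h(x)<2^{n+1}$, or $0$ if there is none. Then $f$ is $A$-$\omega$-c.a.

For $2^n\le h(x)<2^{n+1}$, let $D_x$ be the set of convergent values $\Phi^\alpha(x)$ with $\alpha\in T_n$. Distinct values come from incomparable strings, so $|D_x|<2^n\le h(x)$. By predictability, $\Phi^A(x)\in D_x$ for almost all $x$ in the domain of $\Phi^A$. Correct the finitely many exceptions. ∎

## 4. Gauges

**Definition.** A *gauge* for $A$ consists of a computable approximation $(A_s)$ of $A$ and a computable function $F_s(n)$, nondecreasing in both $s$ and $n$, such that for each $n$ at most $2^n$ stages $s$ satisfy
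$$A_{s+1}{\restriction}F_s(n)\ne A_s{\restriction}F_s(n).$$
Such a stage is called an *$n$-change*. The *limit* of the gauge is $F(n)=\sup_sF_s(n)\le\infty$.

**Proposition 7.** If $A$ is SJT and $Z$-predictable, then $A$ has a gauge whose limit dominates every $Z$-$\omega$-c.a. function.

*Proof.* If $A$ is computable, take $A_s=A$ and $F_s(n)=s$. Assume that $A$ is noncomputable. Let $T_{n,s}$ be an increasing computable enumeration of $T_n$ in which $T_{n,s}$ contains only strings of length at most $s$.

*Step 1: isolating $A$ in $T_n$.* The strings $(A{\restriction}x)^\frown(1-A(x))$ form an antichain, so fewer than $2^n$ of them lie in $T_n$. Let $\gamma(n)=A{\restriction}(x+1)$ for the largest $x$ whose string lies in $T_n$. Let $\gamma(n)$ be empty if there is no such $x$. Then

$$\text{every extension of }\gamma(n)\text{ in }T_n\text{ is a prefix of }A.\tag{1}$$

The function $\gamma$ has an $A$-computable approximation with fewer than $2^n$ changes at $n$. By Lemma 2(a), it has a computable approximation $\gamma_s(n)$ with a computable change bound $b(n)$. Let $u(n)$ be the settling time of this approximation.

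Both $u$ and $n\mapsto|\gamma(n)|$ are $\omega$-c.a. By predictability, there is $n_0$ such that
$$A{\restriction}\max(u(n),|\gamma(n)|)\in T_n\quad\text{for all }n\ge n_0.$$
For $n\ge n_0$, let $L(n)$ be the length of the longest prefix of $A$ in $T_n$. It is finite, since otherwise (1) would make $A$ computable. We have $L(n)\ge\max(u(n),|\gamma(n)|)$, and $L$ dominates every $Z$-$\omega$-c.a. function.

*Step 2: approximating $L$ from below.* For $n\ge n_0$ put
$$G_s(n)=\max\bigl(\{0\}\cup\{|\alpha|:\gamma_t(n)\preceq\alpha\text{ and }\alpha\in T_{n,t}\text{ for some }t\le s\}\bigr).$$
A string contributed at a stage $t<u(n)$ has length at most $t<L(n)$. A string contributed later has length at most $L(n)$ by (1). The string $A{\restriction}L(n)$ is eventually contributed. So $G_s(n)$ is nondecreasing in $s$ with limit $L(n)$.

*Step 3: speeding up.* By (F1), $A$ has a computable approximation $(\tilde A_s)$. For $n\ge n_0$, call $s$ *$n$-good* if:

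1. $\gamma_s(n)$ is a prefix of $\tilde A_s$;
2. every extension of $\gamma_s(n)$ in $T_{n,s}$ is a prefix of $\tilde A_s$;
3. $\tilde A_s{\restriction}G_s(n)\in T_{n,s}$.

This is decidable, and for fixed $n$ all large $s$ are $n$-good. Choose a computable sequence $s_0<s_1<\cdots$ such that $s_k$ is $n$-good whenever $n_0\le n\le k$. Let $A_k=\tilde A_{s_k}$. Let $L_k(n)=G_{s_k}(n)$ if $n_0\le n\le k$, and $L_k(n)=0$ otherwise.

Suppose that $n_0\le n\le k$ and $\gamma_{s_k}(n)=\gamma_{s_{k+1}}(n)=\beta$. Let $\alpha=A_k{\restriction}L_k(n)$. Since $s_k$ is $n$-good, $\alpha$ is comparable with $\beta$ and lies in $T_{n,s_k}$. Since $s_{k+1}$ is $n$-good, $\alpha$ is a prefix of $A_{k+1}$: use condition 1 if $\alpha\preceq\beta$, and condition 2 otherwise. Hence for each $n$, at most $b(n)$ values of $k$ satisfy $A_{k+1}{\restriction}L_k(n)\ne A_k{\restriction}L_k(n)$.

*Step 4: reindexing.* Let $I_n=\{m\le n:b(0)+\dots+b(m)\le2^n\}$. These are finite initial segments of $\omega$ that increase to $\omega$. Put
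$$F_k(n)=\max(\{0\}\cup\{L_k(m):m\in I_n\}).$$
By Step 3, $(A_k,F_k)$ is a gauge.

Given a $Z$-$\omega$-c.a. function $f$, the function $\hat f(m)=\max\{f(n):m+1\notin I_n\}$ is also $Z$-$\omega$-c.a. For large $n$ and $m=\max I_n$, we get $F(n)\ge L(m)\ge\hat f(m)\ge f(n)$. ∎

## 5. The covering theorems

Fix an SJT oracle $Z$, possibly $\emptyset$, and the list $V^e_{n,s}$ from Lemma 2(b).

### 5.1. A family of random sets

Let $\ell_i=i^2+2i$ and $a_i=\ell_i+2i+3$. A *block* is a pair $(e,i)$ with $e\le i$. Its *content* at stage $s$ is
$$C^e_{i,s}=\bigcup_{a_i\le n<a_{i+1}}V^e_{n,s},$$
with limit $C^e_i$. For all $i$ and $s$,
$$\lambda\Bigl(\bigcup_{e\le i}C^e_{i,s}\Bigr)\le(i+1)2^{1-a_i}\le2^{-\ell_i-i-2}.$$

Let $\tau_s(e,i)$ be the last stage $t\le s$ with $C^e_{i,t}\ne C^e_{i,t-1}$, or $0$ if there is none. Let $\tau(e,i)$ be its limit, which is finite. For proper $e$ we have $\tau(e,i)\le\max_{n<a_{i+1}}u_e(n)$. Therefore:

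$$\text{for proper }e,\ \ \tau(e,\cdot)\text{ is bounded by a }Z\text{-}\omega\text{-c.a. function.}\tag{2}$$

Given clopen sets $W_i$ with $\lambda W_i\le2^{-\ell_i-i-2}$, define strings $\sigma_n=\sigma(W_0,\dots,W_{n-1})$ of length $\ell_n$ as follows. The string $\sigma_0$ is empty. The string $\sigma_{n+1}$ is the leftmost extension of $\sigma_n$ of length $\ell_{n+1}$ in whose cylinder $W_0\cup\dots\cup W_n$ has relative measure at most $\sum_{i\le n}2^{-i-2}$.

Such an extension exists by induction and averaging, because $W_n$ has relative measure at most $2^{-n-2}$ in the cylinder of $\sigma_n$. The map $\sigma$ is computable. All these relative measures are below $1/2$ and each $W_i$ is open, so $\bigcup_n\sigma_n$ lies in no $W_i$.

For a set $S$ of blocks, let $X^S=\bigcup_n\sigma_n$, formed from
$$W_i=\bigcup\{C^e_i:(e,i)\in S\}.$$
Then $X^S\le_TS\oplus\emptyset'$. Call $S$ *ample* if for each proper $e$ we have $(e,i)\in S$ for almost all $i$. By Lemmas 1 and 2(b),

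$$\text{if }S\text{ is ample, then }X^S\text{ is }Z\text{-Demuth random.}\tag{3}$$

### 5.2. Decoding

**Proposition 8.** Let $A$ have a gauge whose limit $F$ dominates every computable function. Let $S$ be ample, and suppose that $\tau(e,i)\le F(i)$ for all but finitely many $(e,i)\in S$. Then $A\le_{\rm slow}X^S$.

*Proof.* Write $X=X^S$. We may assume that there are no exceptional blocks. Indeed, let $c$ bound $\tau$ on the exceptions, and let $s^*$ be a stage by which $A_s{\restriction}c$ has settled. Then $A_{s+s^*}$ and $\max(c,F_{s+s^*}(n))$ form a gauge with no exceptions.

Say that a block $(e,i)$ is *certified at $t$* if $\tau_t(e,i)\le F_t(i)$. An *$(n,t)$-candidate* is a string $\sigma(W_0,\dots,W_{n-1})$ in which each $W_i$ is the union of some, possibly none, of the sets $C^e_{i,t}$ with $(e,i)$ certified at $t$. The finite set of $(n,t)$-candidates is computable from $n$ and $t$. Two facts are immediate.

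* **(a)** For each $n$, the string $X{\restriction}\ell_n$ is an $(n,t)$-candidate for all large $t$.
* **(b)** If $n\le N$, the prefix of length $\ell_n$ of an $(N,t)$-candidate is an $(n,t)$-candidate.

Put $F_s(-1)=0$. Let $K_{n,s}$ be the set of strings that are $(n,t)$-candidates for some $t$ with $F_s(n-1)\le t\le s$. The key estimate is
$$|K_{n,s}|\le2^{n^2}.\tag{4}$$

To prove it, let $r=F_s(n-1)$. Suppose that $r\le t\le s$, that $i<n$, and that $(e,i)$ is certified at $t$. Then
$$\tau_t(e,i)\le F_t(i)\le r\le t,$$
so $C^e_{i,t}=C^e_{i,r}$. Thus a member of $K_{n,s}$ is determined by the set of blocks used to form it, independently of $t$. There are $n(n+1)/2\le n^2$ blocks with $i<n$. This gives (4).

Let $H_n$ be the open set generated by the union of the sets $K_{n,s}$ over all $n$-changes $s$. The sets $H_n$ are uniformly $\Sigma^0_1$, and
$$\lambda H_n\le2^n\cdot2^{n^2}\cdot2^{-\ell_n}=2^{-n}.$$
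By (3), $X$ lies in only finitely many $H_n$. Choose $s_0$ greater than every $n$-change for each $n$ with $X\in H_n$.

Fix an order function $h$. On input $x$, let $N$ be greatest with $\ell_N\le h(x)$. Search for a stage $t\ge\max(x,s_0)$ such that
$$F_t(N)\ge x\quad\text{and}\quad X{\restriction}\ell_N\text{ is an }(N,t)\text{-candidate}.$$
Output $A_t{\restriction}x$. This procedure uses only $X{\restriction}h(x)$.

*The search ends for almost all $x$.* Let $d(n)$ be the least $y$ with $h(y)\ge\ell_{n+1}$. Then $d$ is computable and $x<d(N)$. Since $N\to\infty$ as $x\to\infty$, we have $F(N)\ge d(N)>x$ for almost all $x$. Now use (a).

*The output is correct.* Otherwise there are $s\ge t$ and $z<x$ with $A_{s+1}(z)\ne A_s(z)$. Since $z<F_s(N)$, there is a least $n\le N$ with $z<F_s(n)$. Then $s$ is an $n$-change, and
$$F_s(n-1)\le z<t\le s.$$
By (b), $X{\restriction}\ell_n\in K_{n,s}$, so $X\in H_n$. This contradicts $s\ge s_0$.

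The finitely many remaining inputs are handled by a table. ∎

**Proposition 9.** If $A$ is SJT and $Z$-predictable, then $A\le_{\rm slow}X$ for some $\omega^2$-c.a., $Z$-Demuth random set $X$.

*Proof.* Take the gauge from Proposition 7, and let $S=\{(e,i):\tau(e,i)\le F(i)\}$. By (2), $S$ is ample. By (3) and Proposition 8, it remains to show that $X=X^S$ is $\omega^2$-c.a.

Let $W_{i,s}$ be the union of all $C^e_{i,s}$ such that $(e,i)$ is certified at $s$, that is, $\tau_s(e,i)\le F_s(i)$. Let $X_s(x)$ be bit $x$ of $\sigma(W_{0,s},\dots,W_{x,s})$. For each block and all large $s$, the block is certified at $s$ exactly when it is in $S$. So $X_s(x)$ converges to $X(x)$.

Add pairs coordinatewise; this is strictly monotone for the lexicographic order. Give the block $(e,i)$ the value
$$2\sum_{a_i\le n<a_{i+1}}o_s(e,n)+(0,\delta),$$
where $\delta=0$ if the block is certified at $s$ and $\delta=1$ otherwise.

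If one of the counters in the sum decreases, this value decreases, whatever happens to $\delta$. If none decreases, then the content and $\tau_s(e,i)$ are unchanged. In that case $\delta$ can change only from $1$ to $0$, because $F_s(i)$ is nondecreasing in $s$. So the value never increases, and it decreases whenever the content or the certification of the block changes. The sum of these values over all blocks with $i\le x$ is a counter for $X_s(x)$. ∎

### 5.3. Proof of Theorem A

Apply Lemma 4 and Proposition 9 with $Z=\emptyset$. The resulting set is low by (F3).

For optimality, suppose that a set $X$ has an approximation with a counter whose first coordinates are bounded by a constant. Let $a$ be the least number that occurs as a first coordinate, at some stage, for infinitely many $x$. The set of these $x$ is c.e. Remove the finitely many $x$ for which a smaller first coordinate ever occurs, and take an infinite computable subset $r_0<r_1<\cdots$ of what remains.

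The function $i\mapsto X(r_i)$ is $\omega$-c.a.: once the counter at $r_i$ has the form $(a,b)$, at most $b$ changes follow. So the sets $\{Y:Y(r_i)=X(r_i)\text{ for all }i<n\}$ form a Demuth test, and $X$ fails it. ∎

### 5.4. Proof of Theorem B

Take $Z=\emptyset$. Let $F^j(i)$ be the supremum of those $t$ for which $(i,t)$ is in the $j$th c.e. set of pairs, with $\sup\emptyset=0$. The limit of every gauge is some $F^j$.

The relation $\tau(e,i)\le F^j(i)$ is decidable in $\emptyset'$. So the statement that it holds for all $i\ge k$ is $\Pi^0_2$, and the statement that it holds for almost all $i$ is $\Sigma^0_3$. Hence $\emptyset'''$ computes, from $e$, a number $k_e\ge e$ such that for each $j\le e$:

> if $\tau(e,i)\le F^j(i)$ for almost all $i$, then $\tau(e,i)\le F^j(i)$ for all $i\ge k_e$.

Let $S=\{(e,i):e\text{ is proper and }i\ge k_e\}$. This set is ample and computable from $\emptyset'''$. So $X=X^S$ is Demuth random and $X\le_T\emptyset'''$.

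Let $A$ be SJT. By Lemma 4 and Proposition 7, $A$ has a gauge whose limit $F^j$ dominates every $\omega$-c.a. function. By (2), each proper $e$ satisfies $\tau(e,i)\le F^j(i)$ for almost all $i$. By the choice of $k_e$, no block $(e,i)\in S$ with $e\ge j$ violates this inequality. Only finitely many blocks of $S$ with $e<j$ violate it. Proposition 8 gives $A\le_{\rm slow}X$. By (F2), every c.e. set computable from $X$ is SJT.

Finally, suppose that a Demuth random set $X\le_T\emptyset''$ computes all c.e. SJT sets. By (F2), the index set of the c.e. SJT sets equals the index set of the c.e. sets computable from $X$. The latter is $\Sigma^0_3(X)$, that is, $\Sigma^0_2(X')$. By (F3), $X'\le_T\emptyset''$, so this index set is $\Sigma^0_4$. This contradicts (F4). ∎

### 5.5. Proof of Theorem C

Condition 2 says that $A$ is $A$-predictable. Condition 1 implies condition 2 by Lemma 5 with $Z=A$. If condition 2 holds, then $A$ is SJT by Lemma 6, and Proposition 9 with $Z=A$ gives condition 3. Condition 3 plainly implies condition 1. ∎

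## 6. The bases do not form an ideal

Fix a noncomputable $\omega$-c.a. set $B$. We build a c.e. set $A$ that is $A$-predictable but not $B$-predictable. As in [GT, §4], we change $A$ when one of its initial segments becomes too probable. Here $B$ supplies the bound on how often a strategy must restart.

### 6.1. The bound supplied by $B$

Fix a computable approximation $(B_s)$ with a computable change bound. Let $g(n)$ be the least $t\ge n$ with $B_t{\restriction}n=B{\restriction}n$. Then $g$ is nondecreasing and $g\le_TB$.

No computable function dominates $g$, by the argument of Miller and Martin [MM]. Otherwise $g\le b$ everywhere for some computable $b$. We could then compute $B(x)$ by finding $n>x$ such that $B_t(x)$ is constant for $t\in[n,b(n)]$.

Let $g_s(n)$ be the least $t\ge n$ with $B_t{\restriction}n=B_{\max(s,n)}{\restriction}n$. This is a computable approximation to $g$. It satisfies $g_s(n)\ge n$ and has a computable change bound $p(n)$.

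### 6.2. Clocks

A *clock* is an oracle machine that runs in steps $t=1,2,\dots$ and reads only the first $t$ bits of its oracle during its first $t$ steps. At each step it may do at most one of the following:

* *announce* a bound for the least $m$ that does not yet have one;
* *ring for $m$*, provided that $m$ has a bound and the clock has rung for $m$ fewer times than that bound.

These rules can be enforced syntactically, so we may fix an effective list of all clocks. Let $\rho_k^Y(n)$ be the total number of rings, on oracle $Y$, of clocks $e<k$ for numbers $m\le n$. We need two facts.

**(C1)** For fixed $k$ and $Y$, the function $\rho^Y_k$ is bounded by a $Y$-computable function. Indeed, each clock either announces a bound for every $m$, in which case $Y$ computes these bounds, or rings only finitely often in total.

**(C2)** If $f$ is $Y$-$\omega$-c.a., then some clock, on oracle $Y$, rings for each $m$ at some step $t\ge f(m)$. This clock announces the change bound plus one. For each successive value $v$ of the approximation to $f(m)$, it rings once at some step $t\ge v$.

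### 6.3. Construction

There are strategies $R_0,R_1,\dots$. Strategy $R_k$ has a *threshold* $r_k$, initially $0$. It may also hold a pair $(n,y)$ consisting of a *parameter* $n$ and a *marker* $y$. Initially no strategy holds a pair, and $A_0=\emptyset$. A *fresh* number is one larger than the current stage and than all parameters, markers and thresholds used so far.

At stage $s$, let $\rho_{k,s}(n)$ count the rings of clocks $e<k$ for numbers $m\le n$ during the first $s$ steps on oracle $A_s$. Let $n_{k,s}$ be the least $n\ge r_k$ in the column $\omega^{[k]}=\{\langle k,j\rangle:j\in\omega\}$ such that
$$\rho_{k,s}(n)\le g_s(n).$$
It exists because $\rho_{k,s}(n)\le ks$ and $g_s(n)\ge n$.

Strategy $R_k$ *needs a reset* if one of the following holds:

* it holds no pair;
* it holds $(n,y)$ and $n\ne n_{k,s}$;
* it holds $(n,y)$ and a ring counted by $\rho_{k,s}(n)$ occurs at a step $t>y$.

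It *needs to enumerate* if it does not need a reset and its pair $(n,y)$ satisfies $M_s(A_s{\restriction}(y+1))>2^{-n}$.

The least $k\le s$ with either need, if there is one, *acts*. In a reset, $R_k$ takes the pair $(n_{k,s},y)$ with $y$ fresh. In an enumeration, $R_k$ puts its marker into $A_{s+1}$, keeps its parameter, and takes a fresh marker. In both cases every $R_j$ with $j>k$ loses its pair and has its threshold set to a fresh number.

### 6.4. Verification

**Claim 1.** For each $n$, there are fewer than $2^n$ enumerations with parameter $n$.

*Proof.* Consider the strings $A_s{\restriction}(y+1)$ at these enumerations. All lie in $T_n$. Each ends in $0$ at position $y$, and every later one is longer and has $1$ at that position. So they form an antichain. ∎

**Claim 2.** Each $R_k$ acts only finitely often.

*Proof.* By induction, let $s_0$ be the least stage from which no $R_j$ with $j<k$ acts. The threshold $r_k$ is constant from then on. If $R_k$ acts at a stage $s\ge s_0$, then every number enumerated at a later stage exceeds $s$. In particular:

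$$\text{if }R_k\text{ resets at }s\ge s_0,\text{ then }A_s{\restriction}s=A{\restriction}s.\tag{5}$$

So at such a reset, the first $s$ steps of each clock on oracle $A_s$ agree with its run on oracle $A$.

Suppose that $R_k$ acts infinitely often. Then $A$ is computable, so by (C1) the function $\rho^A_k$ has a computable bound. Since $g$ is nondecreasing and not computably dominated, there is a least $n^*\ge r_k$ in $\omega^{[k]}$ with $\rho_k^A(n^*)\le g(n^*)$.

By Claim 1, $R_k$ resets infinitely often. By (5), at every sufficiently late reset $s$ we have $\rho_{k,s}(n)=\rho_k^A(n)$ and $g_s(n)=g(n)$ for all $n\le n^*$. Hence $n_{k,s}=n^*$.

Take two consecutive such resets $s<s'$, with $s$ later than every ring counted by $\rho_k^A(n^*)$. At the start of stage $s'$, the parameter is $n^*=n_{k,s'}$ and the marker exceeds $s$. By (5), every ring counted by $\rho_{k,s'}(n^*)$ occurs before step $s$. So $R_k$ needs no reset at $s'$, a contradiction. ∎

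By Claim 2, each $R_k$ has a final pair $(n_k,y_k)$ and eventually has neither need. Every ring on oracle $A$ is seen at all large stages. Therefore
$$\rho_k^A(n_k)\le g(n_k)\quad\text{and}\quad M(A{\restriction}(y_k+1))\le2^{-n_k}.\tag{6}$$
The numbers $n_k$ are distinct, since they lie in different columns.

**Claim 3.** $A$ is not $B$-predictable.

*Proof.* Define the $B$-computable function
$$q(n)=1+g(n)+\sum_{m\le n}p(m)+2^n.$$
Fix $k$, let $n=n_k$, and let $s_0$ be as in Claim 2. We show that at most $q(n)$ markers are ever paired with $n$. Because thresholds are fresh, $n$ was not a parameter before stage $s_0$.

Let $s<s'$ be consecutive resets of $R_k$ with $s\ge s_0$, and suppose that the reset at $s'$ chooses parameter $n$. Then at least one of the following holds:

* $g_s(m)\ne g_{s'}(m)$ for some $m\le n$;
* a ring counted by $\rho_k^A(n)$ occurs at a step in $(s,s']$.

If neither holds, then (5) gives $\rho_{k,s}(m)=\rho_{k,s'}(m)$ for all $m\le n$, and so $n_{k,s}=n_{k,s'}=n$. At the start of stage $s'$ the parameter is then $n$, the marker exceeds $s$, and all counted rings occur by step $s$. So no reset would be needed at $s'$.

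The intervals between consecutive resets are disjoint. By (6), at most $1+\sum_{m\le n}p(m)+g(n)$ resets choose parameter $n$. By Claim 1, enumerations supply fewer than $2^n$ further markers. This gives the bound $q(n)$.

Now for every $n$, let $f(n)$ be one more than the largest of the first $q(n)$ markers paired with $n$, or $0$ if no marker is ever paired with $n$. Then $f$ is $B$-$\omega$-c.a., and $f(n_k)=y_k+1$. By (6), $A{\restriction}f(n_k)\notin T_{n_k}$ for all $k$. ∎

**Claim 4.** $A$ is $A$-predictable.

*Proof.* Let $f$ be $A$-$\omega$-c.a., and let $e$ be a clock given by (C2). Choose a stage $s_1$ from which none of $R_0,\dots,R_e$ acts. Put
$$P_m=\{A_s{\restriction}t:\ s\ge s_1,\ t\le s,\text{ and clock }e\text{ on oracle }A_s\text{ rings for }m\text{ at step }t\}.$$
These sets are uniformly c.e., and $P_m$ contains an extension of $A{\restriction}f(m)$.

Suppose that $\alpha=A_s{\restriction}t$ is put into $P_m$ at stage $s$, and that $s'\ge s$ is least such that $\alpha$ is not a prefix of $A_{s'+1}$. At stage $s'$ some $R_k$ with $k>e$, holding a pair $(n,y)$, enumerates $y<t$. The ring at step $t$ is still present on oracle $A_{s'}$. If $m\le n$, then $R_k$ would have needed a reset. Hence $n<m$.

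By Claim 1, there are fewer than $2^m$ enumerations with parameter below $m$. So $P_m$ is a union of at most $2^m$ chains, and Lemma 3 applies. ∎

### 6.5. Proof of Theorem D

By Claim 4 and Theorem C, $A$ is a base. By Claim 3 and Lemma 5, no $B$-Demuth random set computes $A$. In particular $A$ is noncomputable.

Every $(A\oplus B)$-Demuth random set is $B$-Demuth random, so $A\oplus B$ is not a base. Every base is SJT by Lemmas 5 and 6, and hence $\omega$-c.a. by (F1). So the construction applies to every noncomputable base $B$.

To obtain two c.e. examples, first take $B=\emptyset'$, which gives a noncomputable c.e. base $A_0$. Then take $B=A_0$, which gives a c.e. base $A_1$ such that $A_1\oplus A_0$ is not a base. ∎
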